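# The Bayes Filter as a Markov Chain: A Short Proof in Categorical Probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Fritz, Klingler, McNeely, Shah-Mohammed and Wang that the posteriors of a hidden Markov model form a Markov chain, with explicit transition kernels, in every a.s.-compatibly representable Markov category with conditionals. The proof slides the sampling map past one Bayesian update and then cancels it. It needs no calculus of conditionals, and the filter recursion is one of its consequences rather than an ingredient. We also show that the cancellation step is equivalent to the theorem.

**Contents.** 1. Introduction · 2. Background and summary · 3. Hidden Markov models in Markov categories · 4. The Bayes filter as a Markov chain

## 1 Introduction

A **hidden Markov model** describes a randomly evolving state that is seen only through noisy measurements. The **Bayes filter** turns the measurements made so far into a posterior distribution for the present state. As the measurements are random, so are the posteriors, and together they form the **filter process**. For finite models, Blackwell [3] found that this process is a Markov chain, even though the measurements usually are not.

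Fritz, Klingler, McNeely, Shah-Mohammed and Wang [8, Theorem 4.19] established this in the setting of **Markov categories**. Their theorem covers kernels on standard Borel spaces and nondeterministic automata alike. Its proof begins with three coherence laws for conditionals. These are used to derive the filter recursion in three successive forms. The last form is then combined with two lemmas on joint distributions in a diagrammatic induction.

Here we take a more direct route. Instead of computing the filter, we compare two states on observations and posteriors: the actual one at time $t$, and the one at time $t-1$ advanced by a Bayesian update. They visibly agree once the posterior is sampled, and this forces them to be equal.

### 1.1 Our contributions

We prove the theorem under its original hypotheses, for time-dependent spaces and kernels and for all choices of conditionals (Theorem 4.3). The proof consists of one elementary lemma and two calculations. It never conditions a conditional or transports an almost sure equality from one state to another. Nothing is assumed beyond the definitions recalled below.

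The argument also allows correlated transition and observation noise (Remark 4.5), and it shows exactly what a.s.-compatibility is needed for (Proposition 4.7).

### 1.2 Organization of the paper

Section 2 fixes notation, outlines the argument and discusses earlier work. Section 3 defines the models, their filters and the transition kernels in question. The whole proof is in Section 4.1, and Section 4.2 draws some consequences. References to numbered statements of [8] follow the arXiv version.

## 2 Background and summary

### 2.1 Background on Markov categories

The material in this subsection is standard [6, 7].

**Notation 2.1.** We put $[t]=\{0,\dots,t\}$ and $Y_{[t]}=Y_0\otimes\dots\otimes Y_t$, with $Y_{[-1]}=I$. Composition is written as juxtaposition, and associators and unitors are suppressed.

#### 2.1.1 Markov categories

**Definition 2.2.** A **Markov category** is a symmetric monoidal category whose unit $I$ is terminal and whose objects carry commutative comonoid structures $\mathrm{copy}_A\colon A\to A\otimes A$ and $\mathrm{del}_A\colon A\to I$, compatible with $\otimes$. A **state** on $A$ is a morphism $I\to A$.

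We write $\langle f,g\rangle=(f\otimes g)\,\mathrm{copy}$ for pairing, and $\mathrm{pr}_A$ for the projection that discards all tensor factors other than $A$. The axioms say that pairing is associative, that the projections of $\langle f,g\rangle$ are $f$ and $g$, and that $\langle\mathrm{pr}_A,\mathrm{pr}_B\rangle=\mathrm{id}_{A\otimes B}$. Also $(k\otimes l)\langle f,g\rangle=\langle kf,lg\rangle$.

A morphism $d$ is **deterministic** if $\mathrm{copy}\,d=(d\otimes d)\,\mathrm{copy}$, in which case

$$\langle f,g\rangle\, d=\langle fd,gd\rangle. \tag{2.1}$$

Projections are deterministic, as are composites, tensor products and pairings of deterministic morphisms.

**Notation 2.3.** For $\varphi\colon W\to A$ and $k\colon W\otimes A\to B$, let

$$\varphi\triangleleft k:=\langle \mathrm{pr}_A,k\rangle\langle \mathrm{id}_W,\varphi\rangle\colon W\to A\otimes B .$$

This runs $\varphi$, then runs $k$, and returns both results. For a state $q$ it reduces to $q\triangleleft k=\langle\mathrm{id},k\rangle q$. Composition binds more tightly than $\triangleleft$.

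For a state $q$ on $W$ and any $l\colon B\to B'$, we have

$$\mathrm{pr}_A(\varphi\triangleleft k)=\varphi,\qquad (\mathrm{id}\otimes l)(\varphi\triangleleft k)=\varphi\triangleleft lk,\qquad q\triangleleft(\varphi\triangleleft k)=(q\triangleleft\varphi)\triangleleft k. \tag{2.2}$$

The first two equations are immediate. The third is coassociativity of copying: both sides equal $(\mathrm{id}_W\otimes\langle\mathrm{pr}_A,k\rangle)\langle\mathrm{id}_W,\mathrm{id}_W,\varphi\rangle q$.

#### 2.1.2 Representability

**Definition 2.4.** A Markov category is **representable** if each object $X$ comes with a morphism $\mathsf{samp}\colon PX\to X$ such that every $k\colon A\to X$ equals $\mathsf{samp}\,k^\sharp$ for exactly one deterministic $k^\sharp\colon A\to PX$. We take $PI=I$.

It is **a.s.-compatibly representable** if in addition, for all $q\colon W\to A$ and $k,k'\colon A\to X$,

$$\langle\mathrm{id},k\rangle q=\langle\mathrm{id},k'\rangle q\quad\Longrightarrow\quad\langle\mathrm{id},k^\sharp\rangle q=\langle\mathrm{id},k'^\sharp\rangle q. \tag{2.3}$$

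The equation on the left is what it means for $k$ and $k'$ to be **$q$-almost surely equal**.

#### 2.1.3 Conditionals

**Definition 2.5.** A **conditional** of $\psi\colon W\to A\otimes B$ given $A$ is a morphism $k\colon W\otimes A\to B$ with $\psi=\mathrm{pr}_A\psi\triangleleft k$. A Markov category **has conditionals** if every such $\psi$ admits one.

### 2.2 Detailed outline

Suppose that $\pi$ is the posterior at time $t-1$. There are two ways to generate the next observation and hidden state from it. We can sample a state from $\pi$ and run one step $\kappa_t$ of the model. Alternatively, we can draw the observation, update $\pi$ accordingly, and sample from the new posterior. Call the draw-and-update part $m_t$. The definition of a conditional says that the two procedures agree:

$$\begin{array}{ccc}
PX_{t-1} & \xrightarrow{\quad m_t\quad} & Y_t\otimes PX_t\\[2pt]
{\scriptstyle\mathsf{samp}}\big\downarrow & & \big\downarrow{\scriptstyle\mathrm{id}\otimes\mathsf{samp}}\\[2pt]
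X_{t-1} & \xrightarrow{\quad\kappa_t\quad} & Y_t\otimes X_t
\end{array}$$

Let $\beta_t$ be the joint distribution of the observations up to time $t$ and the posterior at time $t$. The proof has three steps.

1. **Slide.** By the square, $\beta_t$ and $(\mathrm{id}\otimes m_t)\beta_{t-1}$ agree after sampling.
2. **Cancel.** In both states, the posterior is a function of the observations. On such states sampling is injective, so they are equal.
3. **Forget.** Discarding the observations from this equation leaves the Markov property.

### 2.3 Related work

The individual devices have precedents. Our contribution is the proof assembled from them.

- The statement and its setting are those of [8], which contains the only previous proof in this generality that we know of. For the classical case, see Blackwell [3] and Chigansky and van Handel [4, Lemma 2.4].
- The closest work in method is that of Virgo [12]. For time-homogeneous models, $m_t$ is his *unifilar machine* of beliefs, and the square says that sampling is a morphism of machines. He also cancels sampling maps on morphisms that are deterministic given an output, in order to exhibit filtering as a right adjoint. Sampling cancellation itself goes back to [7, Proposition 3.24]. We apply these two ideas to the joint distribution of the whole observation history.
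- In discrete probability, $\beta_t$ is an instance of the *hyper normalisation* of Jacobs [9]. Coalgebraic accounts of $m_t$ are given by Baltieri and Virgo [1] and by Kori and Watanabe [10], the latter including a version of the square. Such squares are intertwining relations, whose use for proving Markov properties is familiar from Rogers and Pitman [11].
- The notation $\triangleleft$ follows Di Lavore, Román and Sobociński [5]. Bannai and Kurisaki [2] use a similar algebraic notation for Markov kernels and derive the filter recursion, with feedback, from a tower property of conditionals.

## 3 Hidden Markov models in Markov categories

From here on, $\mathcal C$ is a representable Markov category with conditionals. The definitions in this section are those of [8], written with formulas in place of diagrams. At time $-1$, all objects are $I$ and all morphisms are $\mathrm{id}_I$.

### 3.1 Markov chains and hidden Markov models

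**Definition 3.1.** Given morphisms $h_t\colon Z_{t-1}\to Z_t$, the **Markov chain** with initial distribution $h_0$ and transition kernels $h_1,\dots,h_t$ is the state $c_t$ on $Z_{[t]}$ defined by

$$c_t=c_{t-1}\triangleleft h_t\,\mathrm{pr}_{Z_{t-1}}.$$

**Definition 3.2.** A **hidden Markov model** is given by morphisms $f_t\colon X_{t-1}\to X_t$ and $g_t\colon X_t\to Y_t$ for $t\in[n]$. With

$$\kappa_t:=\langle g_t,\mathrm{id}\rangle f_t\colon X_{t-1}\to Y_t\otimes X_t,$$

its joint distribution up to time $t$ is $p_{[t]}=p_{[t-1]}\triangleleft\kappa_t\,\mathrm{pr}_{X_{t-1}}$.

Let $\alpha_t$ and $q_t$ be the marginals of $p_{[t]}$ on $Y_{[t]}\otimes X_t$ and on $Y_{[t]}$, respectively. Discarding $X_0,\dots,X_{t-1}$ in the definition of $p_{[t]}$ gives

$$\alpha_t=\langle\mathrm{pr}_{Y_{[t-1]}},\kappa_t\,\mathrm{pr}_{X_{t-1}}\rangle\,p_{[t-1]}=(\mathrm{id}\otimes\kappa_t)\,\alpha_{t-1}. \tag{3.1}$$

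### 3.2 The Bayes filter and the filter process

**Definition 3.3.** A **Bayes filter** $\mathrm{BF}_t\colon Y_{[t]}\to X_t$ is a conditional of $\alpha_t$ given $Y_{[t]}$. We write $b_t=\mathrm{BF}_t^\sharp$ for the posterior. The **filter process** is the state $\mathrm{BFP}_t:=\lambda_tq_t$, where

$$\lambda_t:=\langle\lambda_{t-1}\,\mathrm{pr}_{Y_{[t-1]}},\,b_t\rangle\colon Y_{[t]}\to PX_0\otimes\dots\otimes PX_t$$

is the deterministic morphism that lists the posteriors up to time $t$.

**Definition 3.4.** An **update map** $u_t\colon PX_{t-1}\otimes Y_t\to X_t$ is a conditional of $\kappa_t\,\mathsf{samp}$ given $Y_t$. Writing $o_t=g_tf_t\,\mathsf{samp}$ for the $Y_t$-marginal of $\kappa_t\,\mathsf{samp}$, we put

$$h_t:=u_t^\sharp\,\langle\mathrm{id},o_t\rangle\colon PX_{t-1}\to PX_t.$$

Thus $h_t$ draws an observation as predicted by the current posterior and then updates on it. In particular, $h_0=u_0^\sharp g_0f_0$.

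## 4 The Bayes filter as a Markov chain

### 4.1 Sliding and cancelling the sampling map

Borrowing a term from [12], we give a name to the states on which sampling can be cancelled.

**Definition 4.1.** A state on $A\otimes PX$ is **unifilar** if it has the form $q\triangleleft d$ with $d\colon A\to PX$ deterministic.

**Lemma 4.2.**

(i) *If $q\triangleleft d$ is unifilar, $o\colon PX\to Y$ is arbitrary and $v\colon PX\otimes Y\to PX'$ is deterministic, then*

$$\big(\mathrm{id}\otimes(o\triangleleft v)\big)(q\triangleleft d)=(q\triangleleft od)\triangleleft v(d\otimes\mathrm{id}),$$

*which is a unifilar state on $(A\otimes Y)\otimes PX'$.*

(ii) *If $\mathcal C$ is a.s.-compatibly representable, then two unifilar states that agree after composing with $\mathrm{id}\otimes\mathsf{samp}$ are equal.*

*Proof.* (i) Applying (2.1) to $d$ and then to $d\otimes\mathrm{id}$ gives

$$(o\triangleleft v)\,d=\langle\mathrm{pr}_Y,v\rangle(d\otimes\mathrm{id})\langle\mathrm{id},od\rangle=od\triangleleft v(d\otimes\mathrm{id}).$$

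By (2.2), the left-hand side of the claim is $q\triangleleft(o\triangleleft v)d$, and it remains to move the brackets.

(ii) Suppose that $q\triangleleft\mathsf{samp}\,d=q'\triangleleft\mathsf{samp}\,d'$. Projecting to $A$ gives $q=q'$. Since $(\mathsf{samp}\,d)^\sharp=d$ and likewise for $d'$, the claim is now (2.3). ∎

**Theorem 4.3** ([8, Theorem 4.19])**.** *Consider a hidden Markov model in an a.s.-compatibly representable Markov category with conditionals, with any choice of Bayes filters and update maps. For every $t\in[n]$, the filter process $\mathrm{BFP}_t$ is the Markov chain with initial distribution $h_0$ and transition kernels $h_1,\dots,h_t$.*

*Proof.* Put $\beta_t:=q_t\triangleleft b_t$ and $m_t:=o_t\triangleleft u_t^\sharp$, so that $\mathrm{pr}_{PX_t}m_t=h_t$. The defining equations of the conditionals $\mathrm{BF}_t$ and $u_t$ read

$$(\mathrm{id}\otimes\mathsf{samp})\,\beta_t=\alpha_t,\qquad(\mathrm{id}\otimes\mathsf{samp})\,m_t=\kappa_t\,\mathsf{samp}.$$

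*Slide.* These two equations and (3.1) give

$$(\mathrm{id}\otimes\mathsf{samp})(\mathrm{id}\otimes m_t)\,\beta_{t-1}=(\mathrm{id}\otimes\kappa_t\,\mathsf{samp})\,\beta_{t-1}=(\mathrm{id}\otimes\kappa_t)\,\alpha_{t-1}=\alpha_t=(\mathrm{id}\otimes\mathsf{samp})\,\beta_t. \tag{4.1}$$

*Cancel.* The state $\beta_t$ is unifilar by definition, and $(\mathrm{id}\otimes m_t)\beta_{t-1}$ is unifilar by Lemma 4.2(i). Hence Lemma 4.2(ii) yields

$$\beta_t=(\mathrm{id}\otimes m_t)\,\beta_{t-1}. \tag{4.2}$$

*Forget.* Composing (4.2) with $\lambda_{t-1}\otimes\mathrm{del}_{Y_t}\otimes\mathrm{id}_{PX_t}$ turns its left-hand side into $\lambda_tq_t$ and its right-hand side into $(\lambda_{t-1}\otimes h_t)\beta_{t-1}$. Since $b_{t-1}=\mathrm{pr}_{PX_{t-1}}\lambda_{t-1}$ and $\lambda_{t-1}$ is deterministic, we obtain from (2.1)

$$\mathrm{BFP}_t=\langle\lambda_{t-1},h_tb_{t-1}\rangle\,q_{t-1}=\langle\mathrm{id},h_t\,\mathrm{pr}_{PX_{t-1}}\rangle\,\lambda_{t-1}q_{t-1}=\mathrm{BFP}_{t-1}\triangleleft h_t\,\mathrm{pr}_{PX_{t-1}}.$$

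This holds for all $t\in[n]$, and it is the recursion of Definition 3.1. ∎

### 4.2 Consequences and examples

**Remark 4.4.** The proof in [8] has two separate main inputs. One is the filter recursion, reached through Propositions 2.13, 4.2 and 4.10 and Corollary 4.11 there. The other is a formula for the distribution of the observations, Lemma 4.18. Both are contained in the single equation (4.2), which by Lemma 4.2(i) says

$$q_t\triangleleft b_t=(q_{t-1}\triangleleft o_tb_{t-1})\triangleleft u_t^\sharp(b_{t-1}\otimes\mathrm{id}).$$

Indeed, its marginal on $Y_{[t]}$ is $q_t=q_{t-1}\triangleleft g_tf_t\,\mathrm{BF}_{t-1}$, and what remains is that $b_t$ equals $u_t^\sharp(b_{t-1}\otimes\mathrm{id})$, $q_t$-almost surely.

The saving comes from working with joint distributions throughout. The three coherence laws, each an almost sure equality between chosen conditionals, give way to the strict identity of Lemma 4.2(i), which involves no conditionals and is used once. Our last step uses the determinism of $\lambda_{t-1}$ in the same way as [8, Lemma 4.15].

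**Remark 4.5.** The factorization of $\kappa_t$ into $f_t$ and $g_t$ played no role. With $o_t=\mathrm{pr}_{Y_t}\kappa_t\,\mathsf{samp}$, the theorem and its proof hold verbatim for arbitrary morphisms $\kappa_t\colon X_{t-1}\to Y_t\otimes X_t$. This includes correlated transition and observation noise, as well as the labelled transition systems mentioned in [8, Example 3.9].

**Example 4.6.**

(i) In $\mathsf{BorelStoch}$, the category of standard Borel spaces and Markov kernels, $PX$ is the space of probability measures on $X$. For measurable $S\subseteq PX_t$, the transition kernel is
$$h_t(S\mid\pi)=\int_{Y_t}1_S\big(u_t^\sharp(\pi,y)\big)\,o_t(\mathrm dy\mid\pi).$$

(ii) In $\mathsf{FinSetMulti}$, the category of finite sets and multivalued maps, $PX$ is the set of nonempty subsets of $X$. The morphism $m_t$ sends a subset $S$ to all pairs $(y,S_y)$ for which $S_y=\{x\in f_t(S):y\in g_t(x)\}$ is nonempty, and $h_t$ drops the label $y$. Here sliding says that a relation is the union of its nonempty fibres, and cancelling says that it determines them.

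Finally, a.s.-compatibility entered only in the cancellation step. That step is unnecessary for a well-chosen filter, but unavoidable if all choices are allowed.

**Proposition 4.7.** *Let $\mathcal C$ be a representable Markov category with conditionals.*

(i) *For any hidden Markov model and any update maps, the recursion $\mathrm{BF}_t:=u_t(\mathrm{BF}_{t-1}^\sharp\otimes\mathrm{id})$ defines Bayes filters for which the conclusion of Theorem 4.3 holds.*

(ii) *The conclusion of Theorem 4.3 holds for all models and all choices of Bayes filters and update maps if and only if (2.3) holds for all states $q$.*

For the filter recursion, the observation behind (i) appears in a commented-out remark in the arXiv source of [8].

*Proof.* (i) We have $b_t=u_t^\sharp(b_{t-1}\otimes\mathrm{id})$, since the right-hand side is deterministic and samples to $\mathrm{BF}_t$. Lemma 4.2(i) therefore gives $(\mathrm{id}\otimes m_t)\beta_{t-1}=q'\triangleleft b_t$ for some state $q'$. If $\mathrm{BF}_{t-1}$ is a Bayes filter, then the first three equalities of (4.1) show that $q'\triangleleft\mathrm{BF}_t=\alpha_t$. Thus $q'=q_t$, the morphism $\mathrm{BF}_t$ is a Bayes filter, and (4.2) holds. By induction this is true for all $t$, and the last step of the proof applies unchanged.

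(ii) Our proof used (2.3) only for states, which gives one direction. Conversely, suppose that $q\triangleleft k=q\triangleleft k'$ for $k,k'\colon A\to X$. Consider the model with $n=0$ and

$$X_0=A\otimes X,\qquad Y_0=A,\qquad f_0=q\triangleleft k,\qquad g_0=\mathrm{pr}_A.$$

Then $\alpha_0=q\triangleleft\langle\mathrm{id},k\rangle=q\triangleleft\langle\mathrm{id},k'\rangle$, so both $\langle\mathrm{id},k\rangle$ and $\langle\mathrm{id},k'\rangle$ are Bayes filters. For a fixed update map $u_0$, the conclusion of the theorem gives

$$\langle\mathrm{id},k\rangle^\sharp q=h_0=\langle\mathrm{id},k'\rangle^\sharp q.$$

Let $e=\langle\mathrm{pr}_A\,\mathsf{samp},(\mathrm{pr}_X\,\mathsf{samp})^\sharp\rangle\colon P(A\otimes X)\to A\otimes PX$. By (2.1) and the uniqueness in Definition 2.4, we have $e\,\langle\mathrm{id},k\rangle^\sharp=\langle\mathrm{id},k^\sharp\rangle$, and likewise for $k'$. Composing the last display with $e$ therefore yields $q\triangleleft k^\sharp=q\triangleleft k'^\sharp$. ∎
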